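# The 'LEP paradox' as an inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do precision measurements bound the momentum at which loop corrections to the Higgs mass are cut off? The 'LEP paradox' assumes that they do. We prove it for a Goldstone Higgs with an arbitrary spectrum of resonances. Unitarity alone bounds the cut-off of the $W$ loop in terms of two observables that admit no cancellations. We also obtain a sharp bound in terms of $\hat S$ for any theory space, and bounds on the top loop with any number of coloured or twin partners.

---

Barbieri and Strumia [1] observed that electroweak precision tests push the scale $\Lambda$ of dimension-six operators above about 5 TeV. A top loop extending up to $k_{\max}=\Lambda$ then exceeds $m_h^2$ a hundredfold. They pointed out the two conditions behind this conclusion: $k_{\max}$ must not lie below $\Lambda$, and different operators must not cancel in the fit.

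Neither condition is automatic. $T$-parity and the twin Higgs separate the two scales [2], and the $S$ parameter receives contributions of both signs [3,4]. For a composite Higgs, the link between data and naturalness is made by power counting with unknown coefficients [5], also in the latest analyses [6]. Alternatively it is computed in models with a few resonances [3,7]. The closest general results fix only signs: Witten's inequality for the gauge loop [8], and the positivity of the oblique parameter $W$ [9].

Here we derive lower bounds with explicit constants. To our knowledge they are new. They answer five questions:

1. What is the cut-off of a finite loop?
2. Can cancellations hide a low cut-off?
3. What does locality add?
4. How early can the top loop end?
5. How severe is the paradox?

## 1. What is the cut-off of a finite loop?

Consider a new sector whose global symmetry contains an SO(5) broken to SO(4), the Higgs doublet being the corresponding Goldstone bosons [10]. Let $f$ be their decay constant and $\theta=h/f$. In the physical vacuum
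$$v=f\sin\theta=246\ {\rm GeV},\qquad m_W=gv/2,\qquad \xi\equiv\sin^2\theta ,$$
and the $hWW$ coupling in Standard Model units is $\kappa_V=\cos\theta$.

With the normalization of [1], a contribution $\delta V$ to the potential gives $\delta m_h^2=-2\,\delta V''(0)$. The SU(2)$_L$ and top loops are integrals over a Euclidean momentum $Q$:
$$\delta m_h^2(W)=-\frac{9g^2}{32\pi^2}\int dQ^2\,F_W,\qquad 
\delta m_h^2({\rm top})=\frac{3y^2}{4\pi^2}\int dQ^2\,F_t . \tag{1}$$
Here $y$ is the top Yukawa coupling and $F_W(0)=F_t(0)=1$. The form factors are unambiguous: $F_W$ is a difference of current correlators, and $F_t$ is fixed by the $h$-dependent fermion masses.

We define the cut-off $k$ of each loop by the largest contribution of a momentum shell,
$$k^2\equiv\sup_{0\le a<b}\left|\int_a^b dQ^2\,F(Q^2)\right| . \tag{2}$$
For a sharp cut-off this is the $k_{\max}^2$ of [1]. If $F\ge0$ it is the whole integral. If $F$ changes sign, the whole integral can be smaller, through a cancellation between different momentum ranges.

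## 2. Can cancellations hide a low cut-off?

This section works at order $g^2$ and is exact in the dynamics of the new sector.

Normalize the SO(5) generators to ${\rm tr}\,T^AT^B=\delta^{AB}$ in the vector representation. The transverse current correlator has three components $\Pi_L,\Pi_R,\Pi_A$, for the $(3,1)$, $(1,3)$ and $(2,2)$ of SO(4). They obey $\Pi_{L,R}(0)=0$, $\Pi_A(0)=f^2/2$, and the Källén–Lehmann representation
$$\Pi_I(Q^2)=\Pi_I(0)+Q^2\left[z_I+\int d\rho_I(s)\left(\frac1{s+Q^2}-\frac1{s+Q_0^2}\right)\right],\qquad d\rho_I\ge0 . \tag{3}$$
The subtraction point $Q_0$ and the constants $z_I$ are arbitrary. We assume no Weinberg sum rule, mass gap or large-$N$ limit.

In a vacuum rotated by $\theta$, an SU(2)$_L$ generator has components $\cos^2\frac\theta2$, $\sin^2\frac\theta2$ and $\sin\theta/\sqrt2$ in the three channels. The $W$ self-energy is therefore
$$\Pi_\theta=\cos^4\tfrac\theta2\,\Pi_L+\sin^4\tfrac\theta2\,\Pi_R+\tfrac12\sin^2\theta\,\Pi_A . \tag{4}$$
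The potential is $\delta V=\frac{9g^2}{32\pi^2}\int dQ^2\,\Pi_\theta$ [10,11]. Its $\theta^2$ term gives eq. (1) with
$$F_W=2(\Pi_A-\Pi_L)/f^2 . \tag{5}$$

The same self-energy makes the weak coupling run. Its slope at $Q_0$ is measured by
$$W(Q_0)\equiv g^2m_W^2\int\frac{d\rho_\theta(s)}{(s+Q_0^2)^2}, \tag{6}$$
where $d\rho_\theta$ is the combination (4) of the $d\rho_I$. For heavy states and $Q_0\to0$ this is the usual parameter $W$ [12]. A nonzero $Q_0$ lets us include the Goldstone continuum too. Define
$$\mu^2=\frac{m_W^2}{2\sqrt{W(Q_0)}}\sqrt{\frac{1+\kappa_V}{1-\kappa_V}},\qquad K^2=\mu^2-\sqrt{\tfrac32}\,Q_0^2 . \tag{7}$$
For small $\xi$ and $Q_0$ one has $K^2\simeq m_W^2/\sqrt{W\xi}$.

**Our main result is**
$$k_W^2\ \ge\ \tfrac12K^2\qquad\text{for every spectrum}, \tag{8a}$$
$$k_W^2=\int_0^\infty dQ^2\,F_W\ \ge\ K^2\qquad\text{if } F_W\ge0 . \tag{8b}$$
The hypothesis of (8b) is Witten's inequality. It holds at all $Q^2$ in vector-like gauge theories with a positive fermion determinant [8].

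The idea of the proof is as follows. A fast fall of $F_W$ must be followed by a sharp upward bend, or else $F_W$ becomes large and negative. Only $\rho_L$ can bend it upwards, and $W$ limits $\rho_L$. We make this precise with quadrature formulae, as in the classical treatment of moment problems. We take $K^2>0$, since otherwise there is nothing to prove, and write $x=Q^2$.

*Step 1: the constraint on $\rho_L$.* Dropping $\rho_R$ and $\rho_A$ from eq. (6) and using $gf=2m_W/\sin\theta$ gives
$$\frac2{f^2}\int\frac{d\rho_L(s)}{(s+Q_0^2)^2}\le\frac{2W(Q_0)\tan^2\frac\theta2}{m_W^4}=\frac1{2\mu^4}. \tag{9}$$

*Step 2: a weighted average of $F_W$.* Suppose that a signed measure $dw(x)$, of bounded support in $x\ge0$, satisfies
$$\frac1s-\int\frac{dw(x)}{s+x}=\int_s^\infty\frac{dt}{t^2P(t)},\qquad P(t)\ge\max\left(1,\frac{t^2}{2K^4}\right) \tag{10}$$
for all $s,t>0$. The right side of the identity is $O(s^{-3})$ at large $s$. Hence $\int dw=1$ and $\int x\,dw=0$. Moreover
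$$e(s)\equiv\int\frac{x\,dw(x)}{s+x}=s\int_s^\infty\frac{dt}{t^2P(t)},\qquad 0\le e(s)\le\min\left(1,\frac{2K^4}{3s^2}\right).$$
It follows that
$$(s+Q_0^2)\sqrt{e(s)}\le\sqrt{\tfrac23}\,K^2+Q_0^2=\sqrt{\tfrac23}\,\mu^2 .$$

Now integrate eq. (5) against $dw$. On the support of $dw$ the kernel of eq. (3) is bounded by a constant times $(s+Q_0^2)^{-2}$, so the two integrals can be exchanged. Every term linear in $x$ drops out, and eq. (9) gives
$$\int F_W\,dw=1+\frac2{f^2}\int e(s)\,(d\rho_A-d\rho_L)\ \ge\ 1-\frac{2\mu^4}{3}\cdot\frac1{2\mu^4}=\frac23 . \tag{11}$$

*Step 3: proof of (8a).* Set $\ell=\sqrt2K^2$ and take
$$30\,\ell\,\frac{dw}{dx}=\begin{cases}45,&0<x<\ell,\\-9,&\ell<x<3\ell,\\1,&3\ell<x<6\ell .\end{cases}$$
Its moments of order $0,1,2$ are $1,0,0$. The $s$-derivative of the left side of (10) is thus $O(s^{-5})$ at infinity. It is also rational, with denominator $s^2(s+\ell)(s+3\ell)(s+6\ell)$. Its numerator must then be a constant, fixed by the behaviour $-1/s^2$ at the origin. This proves the identity in (10) with
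$$P=(1+u)\left(1+\tfrac u3\right)\left(1+\tfrac u6\right)=1+\tfrac32u+\tfrac59u^2+\tfrac1{18}u^3,\qquad u=t/\ell .$$
The arithmetic–geometric mean inequality gives $P\ge(\frac59+\frac1{\sqrt3})u^2\ge u^2=t^2/2K^4$, as required.

Each of the three shells contributes at most $k_W^2$ in modulus to $\int F_W\,dx$. Eq. (11) therefore implies $\frac{55}{30\ell}k_W^2\ge\frac23$, that is
$$k_W^2\ge\tfrac{4\sqrt2}{11}K^2>\tfrac12K^2 .$$

*Step 4: proof of (8b).* Set $R=24K^2$. The four-point Gauss–Radau rule [13],
$$\int_0^R\varphi(x)\,dx\simeq\frac R{16}\,\varphi(0)+\sum_{j=1}^3\omega_j\,\varphi(x_j),$$
has $\omega_j>0$ and is exact for polynomials of degree at most 6. Its nodes $x_j\in(0,R)$ are the zeros of $p(-x/R)$, where
$$p(u)=1+\tfrac{15}2u+15u^2+\tfrac{35}4u^3 .$$
Define $dw$ by
$$\int\varphi\,dw=\frac{16}R\Big[\int_0^R\varphi\,dx-\sum_j\omega_j\varphi(x_j)\Big].$$
Its zeroth moment is 1 and the next six vanish. The derivative of the left side of (10) is now $O(s^{-9})$, with denominator $s^2(s+R)\prod_j(s+x_j)^2$. As before, the identity follows, with $u=t/R$ and
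$$P=(1+u)\,p(u)^2\ge1+16u+101u^2+324u^3+576u^4 .$$
Pairing the first term with the last, and the second with the fourth, gives
$$P\ge(48+144+101)\,u^2\ge288\,u^2=t^2/2K^4 .$$
Since $F_W(x_j)\ge0$, eq. (11) yields $\int_0^RF_W\,dx\ge\frac R{16}\cdot\frac23=K^2$. This completes the proof.

Little is lost in (8b). In units of the lightest resonance mass, consider
$$F_W=\frac{(1-x/9)^2}{(1+x)(1+\frac x3)(1+\frac x5)(1+\frac x7)}
=\frac{35}{1296}\left[\frac{100}{1+x}-\frac{432}{3+x}+\frac{588}{5+x}-\frac{256}{7+x}\right].$$
This is non-negative and has the form (3), (5), with two narrow states in $\rho_L$ and two in $\rho_A$. For $Q_0=0$ and $\xi\to0$,
$$\frac1{2K^4}=\frac{35}{1296}\Big(100+\frac{588}{125}\Big),\qquad k_W^2=\frac{35}{1296}\,(432\ln3-588\ln5+256\ln7).$$
Thus $K^2=0.4205$ and $k_W^2=0.7131<1.70\,K^2$. Under the hypotheses of (8b), the bound on $k_W$ cannot be raised by more than 31%.

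The bounds (8) make no use of $\rho_A$ or of the $z_I$, which can be adjusted to give $S$ any value. Nor do they involve $T$. They depend only on $W(Q_0)$, a sum of positive terms, and on the angle $\theta$. A cancellation in the $Z$-pole fit therefore cannot evade them.

In the notation of [1], $W$ generates the four-lepton operator ${\cal O}_{LL}$ with scale $\Lambda_{LL}=v/\sqrt W$. The assumption $k_{\max}\gtrsim\Lambda$ is then replaced by a bound in terms of a geometric mean, $K\simeq\frac g2\sqrt{f\Lambda_{LL}}$.

## 3. What does locality add?

More can be said when the new sector is a weakly coupled theory space. Take any finite connected graph. Site 0 carries the electroweak fields and the light fermions. Every other site carries an SO(5) gauge group with coupling $g_i$. The links are bifundamental sigma fields, and SO(5) is broken to a common SO(4) on any set of sites. This includes lattice versions of any number of extra dimensions, with arbitrary warping and with bulk or boundary breaking.

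In five dimensions $S$ is known to be positive [14], and the potential is known approximately for a general warp factor [15]. We find an inequality that ties the two together on every graph:
$$k_W^2=\int_0^\infty dQ^2\,F_W\ \ge\ \frac{m_W^2}{\hat S}=\frac{gg'}4\,\Lambda_{WB}^2 . \tag{12}$$
Here $\hat S$ is the tree-level parameter of [12], and $\Lambda_{WB}$ is the scale of the operator ${\cal O}_{WB}$ of [1]. **The constant is the best possible.**

To prove it, note that at tree level $\Pi_A$ is the minimum of
$$\sum_i\frac{Q^2}{g_i^2}A_i^2+\sum_{\langle ij\rangle}J_{ij}(A_i-A_j)^2+\sum_iu_iA_i^2\qquad\text{at fixed }A_0=1 .$$
The $J_{ij}>0$ come from the links and the $u_i\ge0$ from the symmetry breaking. The same minimum with $u_i=0$ is $\Pi_L=\Pi_R$. Call the two minimizers $A_i$ and $V_i$. Multiplying the equations of motion of each by the other and subtracting gives
$$\Pi_A-\Pi_L=\sum_iu_i\,V_i\,A_i . \tag{13}$$

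On the sites $i\ne0$ one has $A=(Q^2D+B)^{-1}j$. Here $D={\rm diag}(1/g_i^2)$, $j_i=J_{0i}\ge0$, and $B$ is positive definite with non-positive off-diagonal entries. Hence
$$A=\int_0^\infty d\tau\,e^{-Q^2\tau}\,e^{-\tau D^{-1}B}D^{-1}j .$$
The matrix exponential has non-negative entries, because $c-D^{-1}B$ has them for a large enough constant $c$. So each $A_i$ is the Laplace transform of a positive measure. The same holds for each $V_i$, and therefore for the sum of products (13). Since $F_W(0)=1$,
$$F_W(Q^2)=\int d\nu(\tau)\,e^{-Q^2\tau}$$
for a probability measure $\nu$.

The decomposition used in eq. (4) gives the $W^3B$ self-energy as $-v^2F_W/4$. Thus $\hat S=-m_W^2F_W'(0)=m_W^2\int\tau\,d\nu$. Jensen's inequality now gives
$$F_W(Q^2)\ge\exp(-Q^2\hat S/m_W^2),$$
and integration proves (12).

For sharpness, take a chain with $n$ further sites and
$$1/g_i^2=\epsilon^i,\qquad J_{i-1,i}=\epsilon^im^2,\qquad u_n=\epsilon^{n+1}m^2,$$
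the other $u_i$ being zero. As $\epsilon\to0$ the equations of motion become $(Q^2+m^2)A_i=m^2A_{i-1}$, and likewise for $V_i$. Then $F_W\to(1+Q^2/m^2)^{-2n}$ and $k_W^2\hat S/m_W^2\to2n/(2n-1)$. This approaches 1 at large $n$.

## 4. How early can the top loop end?

Top partners can be lighter than the spin-one states, so the top loop needs its own bound. We work at one loop in partial compositeness. The number, masses and mixings of the composite fermions are arbitrary.

The elementary quarks are left-handed doublets and right-handed singlets. Each multiplet $i$, with $n_i$ components, is embedded in one SO(4) component of one irreducible representation of SO(5). The Higgs enters the fermion mass matrix ${\cal M}(h)$ only through the factor $\exp(ihX_4/f)$ in the elementary–composite mixings. The broken generators $X_a$ are here normalized to have eigenvalues $0,\pm1$ in the vector representation.

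On the component containing multiplet $i$, the operator $\frac14\sum_aX_a^2$ is a difference of Casimirs, hence a number $c_i$. Let $\sin^2\phi_i$ be the squared overlap of that multiplet with the massive states at $h=0$, and define
$$C=2\sum_in_i\,c_i\sin^2\phi_i .$$
For $q_L$ in a $\mathbf 5$ and $t_R$ a singlet, $C\le1$. If both are in a $\mathbf 4$, then $C\le3/2$. If both are in a $\mathbf 5$, then $C\le3$. **For every spectrum,**
$$F_t(Q^2)\ge1-\frac{C\,Q^2}{y^2f^2},\qquad\text{hence}\qquad k_t^2\ge\frac{y^2f^2}{2C}. \tag{14}$$

To derive this, start from
$$\delta V=-\frac3{8\pi^2}\int dQ^2\,Q^2\ln\det(Q^2+{\cal M}^\dagger{\cal M}).$$
Write ${\cal M}={\cal M}_0+hY+\frac12h^2Z+\dots$, and set $G_R=(Q^2+{\cal M}_0^\dagger{\cal M}_0)^{-1}$ and $G_L=(Q^2+{\cal M}_0{\cal M}_0^\dagger)^{-1}$. Using ${\cal M}_0G_R{\cal M}_0^\dagger=1-Q^2G_L$, the $h^2$ coefficient of the logarithm is
$$\frac{y^2F_t}{2Q^2}=Q^2\,{\rm Tr}\,[G_RY^\dagger G_LY]-{\rm Re\,Tr}\,[(G_R{\cal M}_0^\dagger Y)^2]+{\rm Re\,Tr}\,[G_R{\cal M}_0^\dagger Z]. \tag{15}$$

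In the mass basis the first term is a sum of non-negative terms. The massless top alone contributes $y^2/2Q^2$.

The second term vanishes. Since $X_4$ changes weak isospin by $1/2$, and given the chiralities of the elementary fields, $Y$ maps right-handed states of integer isospin to left-handed states of half-integer isospin. It annihilates right-handed states of half-integer isospin. As $G_R{\cal M}_0^\dagger$ conserves isospin, $(G_R{\cal M}_0^\dagger Y)^2=0$.

In the third term $Z$ contains $-X_4^2/f^2$, and every other factor is SU(2)$_L$ invariant. We may therefore replace $X_4^2$ by its SU(2)$_L$ average, $\frac14\sum_aX_a^2$. Let $P_i$ project on multiplet $i$, and let $G$ be the propagator of the same chirality. The term equals
$$-\frac1{f^2}\sum_ic_i\,{\rm Tr}\,[P_i(1-Q^2G)]\ \ge\ -\frac{C}{2f^2},$$
because $1-Q^2G$ is bounded by the projector on the massive states. This proves the first inequality in (14). Integrating it up to $Q^2=y^2f^2/C$ gives the second.

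The first inequality is sharp. Take $q_L$ in a $\mathbf 5$, a composite singlet $t_R$, and one SO(4) fourplet whose mass goes to infinity at fixed $\phi_q$. Then $Q^2G$ tends to the projector on the massless states, $Y$ stays finite on $t_R$, and the fourplet contributions to the first term vanish because it has half-integer isospin. Both estimates become equalities.

A twin top does not remove the bound. Consider the SO(8)/SO(7) composite twin Higgs [16], with $q_L$ and its twin in an $\mathbf 8$, singlet right-handed tops, and a $Z_2$-symmetric top sector. The order of magnitude of its potential is known [16]. We show that, for any resonance spectrum, the sum of the two loops obeys
$$F_t\ge0,\qquad k_t^2=\int_0^\infty dQ^2\,F_t\ \ge\ \left(4\ln2-\tfrac52\right)y^2f^2 . \tag{16}$$

Each elementary $t_L$ adds a rank-one term to ${\cal M}^\dagger{\cal M}$. Up to an $h$-independent factor, the determinant is therefore
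$$\left[\Pi_7+\tfrac12(\Pi_1-\Pi_7)\sin^2\theta\right]\left[\Pi_7+\tfrac12(\Pi_1-\Pi_7)\cos^2\theta\right],\qquad 
\Pi_I=1+\sum_n\frac{|\lambda_{In}|^2}{Q^2+m_{In}^2}.$$
The sums run over the SO(7) singlets and septets, with mixings $\lambda_{In}$. The only massless state in them is $t_R$, a singlet with mixing $\lambda_0$. The zero of the first factor gives the top mass, so $y^2f^2=|\lambda_0|^2/\Pi_7(0)$.

Set $r=\Pi_1/\Pi_7$ and $z=Q^2/y^2f^2$. Since $\Pi_1\ge|\lambda_0|^2/Q^2$ and $\Pi_7\le\Pi_7(0)$, we have $r\ge1/z$. Expanding the logarithm to order $\theta^2$ gives
$$F_t=2z\left[\frac{r-1}2-\frac{r-1}{r+1}\right]=z\,\frac{(r-1)^2}{r+1}\ \ge\ 0 .$$
This increases with $r$ for $r>1$. Hence $F_t\ge(1-z)^2/(1+z)$ for $z<1$, and integration gives (16).

An additional source of potential can arrange $v\ll f$ naturally [17]. It leaves the loops in (14) and (16) unchanged.

## 5. How severe is the paradox?

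Let $\Delta$ be $|\delta m_h^2|/m_h^2$, with the integrals in eq. (1) replaced by $k^2$. Table 1 evaluates the bounds for $g=0.653$ and $y=0.94$, with two sets of inputs.

For the present situation we use the one-parameter 95% CL limit $W<1.6\times10^{-4}$ from CMS [18]. We take $\kappa_V>0.95$, two standard deviations below the ATLAS value $1.002^{+0.027}_{-0.026}$ [19]. We also take $\hat S<10^{-3}$, which corresponds to $\Lambda_{WB}\gtrsim10$ TeV as in [1], and choose $Q_0=0.3$ TeV.

For the future we use an illustrative benchmark of the order discussed for FCC-ee [20]: $W<10^{-5}$, $\kappa_V>0.998$ and $\hat S<5\times10^{-5}$, with $Q_0=1$ TeV.

In both cases we estimate $W(Q_0)$ by adding to $W$ the one-loop Higgs continuum, $g^2m_W^2/96\pi^2Q_0^2$.

| Loop and hypothesis | Eq. | $k$/TeV, present | $\Delta$, present | $k$/TeV, future | $\Delta$, future |
|---|---|---|---|---|---|
| $W$, any spectrum | (8a) | 0.8 | 0.5 | 3.6 | 10 |
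| $W$, $F_W\ge0$ | (8b) | 1.1 | 1.0 | 5.2 | 21 |
| $W$, theory space | (12) | 2.5 | 5 | 11 | 100 |
| top, $C\le1$ | (14) | 0.5 | 1.1 | 2.5 | 28 |
| top and twin top | (16) | 0.38 | 0.6 | 1.9 | 15 |

*Table 1: Lower bounds on the cut-off and on the size of the correction to $m_h^2$.*

These numbers need assumptions that the inequalities themselves do not. Reading $W$ from Drell–Yan tails requires elementary light fermions and resonances above the fitted mass range. The third row requires that loops do not cancel the tree-level $\hat S$. The other rows use no $Z$-pole data.

The present bounds are much milder than the factor 100 of [1]. For the $W$ loop, the examples of sections 2 and 3 show that little more follows from these inputs alone. Stronger conclusions need further information, such as direct searches or a specific spectrum.

## 6. Conclusion

For a Goldstone Higgs, the two conditions of the LEP paradox can be replaced by inequalities. The $W$ loop extends at least to $k_W^2\simeq m_W^2/(2\sqrt{W\xi})$, whatever the strong dynamics and whatever cancels in $S$ and $T$. In vector-like gauge theories the bound doubles and applies to the whole loop. In a theory space one has the sharp bound $k_W^2\ge m_W^2/\hat S$. At one loop, the top contribution extends to a calculable multiple of $yf$ for any number of partners.

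These results do not cover supersymmetry or cosmological selection of the weak scale. Eq. (8) concerns the Standard Model $W$ loop, which a twin $W$ could cancel, and eq. (14) weakens for large representations. Within their domain, null results at the benchmark precision would imply contributions to $m_h^2$ of ten to a hundred times its measured value, with no power-counting assumption.
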